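\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\R}{\mathsf{R}}
\newcommand{\K}{\mathsf{k}}
\newcommand{\IH}{\mathbb{IH}_{\R}}
\newcommand{\SV}{\mathsf{SV}_{\K}}
\newcommand{\Mat}{\mathsf{Mat}_{\K}}
\newcommand{\id}{\mathit{id}}
\newcommand{\poi}{\mathbin{;}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\by}[1]{\overset{\text{#1}}{=}}
\DeclareMathOperator{\im}{im}

\title{Interacting Hopf Algebras\\ \large a short proof of completeness}
\author{Claude}
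\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear relations can be drawn as string diagrams. A theorem of Bonchi, Soboci\'nski and Zanasi says that the equations of interacting Hopf algebras over a principal ideal domain present the PROP of linear relations over its field of fractions. We give a short proof of this theorem from the axioms, valid over every integral domain.

The proof has two steps. A diagram without inputs is the image of a matrix, because all generators reduce to matrices, an unconstrained value and a test for zero. Two matrices with the same image give equal diagrams, because an unconstrained value absorbs whatever is added to it. We need five derived equations, and no distributive laws, echelon forms or rewriting strategies.
\end{abstract}

\section{Introduction}

\subsection{Background}

A network of adders, copiers and amplifiers imposes a linear relation on the values at its ports. The theory $\IH$ of \emph{interacting Hopf algebras} is a list of local equations between such networks, with amplifiers labelled in a ring $\R$. The central result of Zanasi's thesis \cite[\S3.4]{Zanasi}, joint with Bonchi and Soboci\'nski \cite{BSZ}, is the isomorphism
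\[ \IH\cong\SV , \]
where $\R$ is a principal ideal domain, $\K$ is its field of fractions and $\SV$ is the PROP of linear relations over $\K$. So every linear relation has a diagram, and the equations identify any two diagrams for the same relation. The calculus of signal flow graphs in \cite[Ch.~4]{Zanasi} rests on this fact.

\subsection{Content of the Paper}

We prove the isomorphism, for the same axioms, by looking only at \emph{states}: diagrams of type $0\to n$. Two generators play a special part. The first, $u\colon 0\to1$, produces an unconstrained value. The second, $z\colon 1\to 0$, tests whether a value is zero. Attaching $u$ to each input of a matrix $A$ gives a state $\st A$, which denotes the image of $A$.

Every state is of this form. Indeed, all generators can be written with matrices, $u$ and $z$, and the states $\st A$ are closed under the first two by definition. Only $z$ needs an argument.

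Moreover, $\st A$ depends only on the image of $A$. States can be added, and $u$ absorbs any summand. It follows that $\im B\subseteq\im A$ implies $\st A+\st B=\st A$. When the images agree, we get
\[ \st A=\st A+\st B=\st B . \]
This line replaces the diagrammatic row or column reduction of earlier proofs.

\subsection{Plan of the Paper and Original Contributions}

In \S\ref{sec:theory} we state the axioms and the theorem. In \S\ref{sec:matrices} we justify computing with matrices inside $\IH$, in \S\ref{sec:laws} we derive the five equations, and in \S\ref{sec:states} we prove the theorem. No result of the works cited below is assumed, not even the presentation of matrices by Hopf algebras. The contribution is the proof itself, whose main steps are located as follows.
\begin{center}
\begin{tabular}{l|l}
\hline
One shear matrix reduces the generators to matrices, $u$ and $z$ & Lemma~\ref{lem:shear}\\
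Equal images give equal states, by absorption & Lemma~\ref{lem:unique}\\
Removal of one zero test & Lemma~\ref{lem:test}\\
$\IH\cong\SV$ for every integral domain $\R$ & Theorem~\ref{th:main}\\
\hline
\end{tabular}
\end{center}

\subsection{Related Work}

The proof in \cite{BSZ,Zanasi} first axiomatises spans and cospans of $\R$-matrices, using distributive laws of PROPs and a diagrammatic computation of kernels through Hermite normal form. It then compares two pushouts of PROPs. Fong and Zanasi \cite{FZ} derive the semantic pushout from a general theorem on (co)relations, but the span and cospan presentations are still needed. One step in \cite[\S3.3.2]{Zanasi} obtains each invertible $\R$-matrix from the identity by elementary row operations. This is possible over Euclidean domains, but not over the principal ideal domain $\mathbb Z[(1+\sqrt{-19})/2]$, see \cite{Cohn}. Our argument has no such step.

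The closest works are two direct proofs. Baez and Erbele \cite{BE} independently presented linear relations over a field. With the help of ten derived equations, they bring a diagram to a prestandard form by induction over the generators. They then simulate row operations to reach reduced echelon form. Kissinger \cite[\S3]{Kissinger} gives a concise proof for the field with two elements, taking spider fusion and a bialgebra rule of arbitrary arity as axioms. He brings states to the form $\st A$ by a terminating graph rewriting procedure, and then simulates elementary operations on the spanning vectors. Our outline comes from these proofs: bend the wires, reach a matrix form, and compare two such forms. The savings lie in the last two stages. Reaching the form has one non-trivial inductive case, and the comparison is the one line displayed above.

Other ingredients also have precedents. Removing zero tests from a state one at a time is the method of \cite{GQA} for quadratic relations, where the linear theorem is taken as known. Reasoning by mutual inclusion, with inclusions witnessed by matrix factorisations, is usual in the inequational forms of the calculus \cite{BHPS,PRS,FMPR}. Lemma~\ref{lem:unique} is an equational counterpart which needs no order on diagrams. Our \S\ref{sec:matrices} is the classical matrix calculus for biproducts \cite[VIII.2]{MacLane}, applied to homomorphisms in the manner of Fox \cite{Fox}; see \cite{Lafont,WW} for presentations of matrices. The identities of \S\ref{sec:laws} are familiar ones, and we include their derivations so that the proof is complete.

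\subsection{Prerequisites and Notation}

A PROP is a symmetric strict monoidal category whose monoid of objects is $(\mathbb N,+)$. Its morphisms are the strict symmetric monoidal functors fixing the objects. We write $f\poi g$ for ``$f$, then $g$'', $\oplus$ for the monoidal product, $\id$ for $\id_1$ and $\sigma\colon2\to2$ for the symmetry. The laws of symmetric monoidal categories are used without mention.

Throughout, $\R$ is an integral domain with field of fractions $\K$. In the PROP $\Mat$, arrows $n\to m$ are $m\times n$ matrices over $\K$, which we identify with linear maps. Here $A\poi B=BA$, and $\oplus$ is the block diagonal sum. In the PROP $\SV$, arrows $n\to m$ are subspaces of $\K^n\times\K^m$. They compose as relations, and $\oplus$ is the direct sum.

\section{The Theory and its Interpretation}\label{sec:theory}

We transcribe the axioms of \cite{Zanasi} into terms, keeping their labels.

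\begin{definition}
The PROP $\IH$ is generated by
\[ \mu\colon2\to1,\qquad \eta\colon0\to1,\qquad \delta\colon1\to2,\qquad \eps\colon1\to0,\qquad [a]\colon1\to1\quad(a\in\R), \]
together with a \emph{mirror image} $g^\star\colon m\to n$ of each of these generators $g\colon n\to m$. We abbreviate
\[ u:=\eps^\star\colon0\to1,\qquad z:=\eta^\star\colon1\to0 . \]
There are three groups of equations. The first is the following, for $a,b\in\R$.
\[
\begin{array}{ll@{\qquad}ll}
\text{(A1)}&(\mu\oplus\id)\poi\mu=(\id\oplus\mu)\poi\mu &\text{(A10)}&\eta\poi\eps=\id_0\\
\text{(A2)}&\sigma\poi\mu=\mu &\text{(A11)}&[1]=\id\\
\text{(A3)}&(\eta\oplus\id)\poi\mu=\id &\text{(A12)}&[a]\poi[b]=[ab]\\
\text{(A4)}&\delta\poi(\delta\oplus\id)=\delta\poi(\id\oplus\delta) &\text{(A13)}&\mu\poi[a]=([a]\oplus[a])\poi\mu\\
\text{(A5)}&\delta\poi\sigma=\delta &\text{(A14)}&\eta\poi[a]=\eta\\
\text{(A6)}&\delta\poi(\eps\oplus\id)=\id &\text{(A15)}&[a]\poi\delta=\delta\poi([a]\oplus[a])\\
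\text{(A7)}&\mu\poi\eps=\eps\oplus\eps &\text{(A16)}&[a]\poi\eps=\eps\\
\text{(A8)}&\mu\poi\delta=(\delta\oplus\delta)\poi(\id\oplus\sigma\oplus\id)\poi(\mu\oplus\mu) &\text{(A17)}&[0]=\eps\poi\eta\\
\text{(A9)}&\eta\poi\delta=\eta\oplus\eta &\text{(A18)}&\delta\poi([a]\oplus[b])\poi\mu=[a+b]
\end{array}
\]
The second consists of the mirror images (A1$^\star$)--(A18$^\star$), obtained by starring each generator and reversing each composite. The third is the following, for $l\in\R\setminus\{0\}$.
\[
\begin{array}{ll@{\qquad}ll}
\text{(I1)}&[l]\poi[l]^\star=\id &\text{(I2)}&[l]^\star\poi[l]=\id\\
\text{(I3)}&\multicolumn{3}{l}{(\mu^\star\oplus\id)\poi(\id\oplus\mu)=\mu\poi\mu^\star=(\id\oplus\mu^\star)\poi(\mu\oplus\id)}\\
\text{(I4)}&\multicolumn{3}{l}{(\delta\oplus\id)\poi(\id\oplus\delta^\star)=\delta^\star\poi\delta=(\id\oplus\delta)\poi(\delta^\star\oplus\id)}\\
\text{(I5)}&\eta\poi\mu^\star=u\poi\delta\poi(\id\oplus[-1]) &\text{(I6)}&\mu\poi z=(\id\oplus[-1]^\star)\poi\delta^\star\poi\eps\\
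\text{(I7)}&\mu^\star\poi\mu=\id &\text{(I8)}&\delta\poi\delta^\star=\id
\end{array}
\]
\end{definition}

\begin{convention}
By (A2), (A5) and their mirror images, the unit and counit laws hold on either wire, and the scalar in (I5) and (I6) may stand on either wire. Also, $[-1]$ is its own inverse by (A11) and (A12), so $[-1]^\star=[-1]$ by (I1). We cite these variants under the original labels. For instance, (I6) gives $\delta^\star\poi\eps=([-1]\oplus\id)\poi\mu\poi z$.
\end{convention}

Interpret $\mu,\eta,\delta,\eps,[a]$ in $\SV$ as the graphs of the linear maps
\begin{equation}\label{eq:maps}
(x,y)\mapsto x+y,\qquad ()\mapsto0,\qquad x\mapsto(x,x),\qquad x\mapsto(),\qquad x\mapsto ax,
\end{equation}
and interpret each $g^\star$ as the converse of $g$. The first group of equations then consists of identities between linear maps, and the second of their converses. (I1) and (I2) hold because $l$ is invertible in $\K$. The terms in (I3) all denote the relation $x+y=x'+y'$, and those in (I4) denote $x=y=x'=y'$. Both sides of (I5) and of (I6) denote $x+y=0$. Finally, (I7) says that addition is surjective and (I8) that copying is injective. So the interpretation defines a PROP morphism $\sem\cdot\colon\IH\to\SV$.

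\begin{theorem}\label{th:main}
For every integral domain $\R$, the morphism $\sem\cdot\colon\IH\to\SV$ is an isomorphism of PROPs.
\end{theorem}

\section{Hopf Algebras: Matrices over the Field of Fractions}\label{sec:matrices}

We begin by finding the matrices over $\K$ inside $\IH$. After this section, the proof no longer distinguishes between $\R$ and $\K$.

\begin{proposition}\label{prop:matrices}
There is a PROP morphism $\Mat\to\IH$ sending the maps \eqref{eq:maps} to $\mu,\eta,\delta,\eps,[a]$. The diagram assigned to a matrix denotes the graph of that matrix.
\end{proposition}

\begin{proof}
Applying $\mu,\eta,\delta,\eps$ wire by wire gives each object $n$ a commutative monoid structure $(\mu_n,\eta_n)$ and a cocommutative comonoid structure $(\delta_n,\eps_n)$. Call an arrow a \emph{homomorphism} if it preserves both structures. Homomorphisms form a sub-PROP. It contains $\mu,\eta,\delta,\eps$ by (A1)--(A10), and each $[a]$ by (A13)--(A16).

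By (A1)--(A6), the set of all arrows $n\to m$ is a commutative monoid under
\[ f+g:=\delta_n\poi(f\oplus g)\poi\mu_m,\qquad 0:=\eps_n\poi\eta_m . \]
Composing with a homomorphism, on either side, preserves $+$ and $0$. Sums are computed wire by wire: $(f\oplus g)+(f'\oplus g')=(f+f')\oplus(g+g')$.

Let $e_j\colon1\to n$ and $p_j\colon n\to1$ have $\id$ on wire $j$ and $\eta$, respectively $\eps$, on all other wires. By (A10), $e_j\poi p_i$ is $\id$ if $i=j$ and $0$ otherwise. Since $p_j\poi e_j=0\oplus\dots\oplus\id\oplus\dots\oplus0$, we also have $\sum_j p_j\poi e_j=\id_n$. Let $E$ be the semiring of homomorphisms $1\to1$. By these two identities, the formulas
\[ f_{ij}=e_j\poi f\poi p_i,\qquad f=\textstyle\sum_{i,j}\,p_j\poi f_{ij}\poi e_i \]
give a bijection between homomorphisms $n\to m$ and $m\times n$ matrices over $E$, and they give $(f\poi g)_{hj}=\sum_i f_{ij}\poi g_{hi}$. Reading off entries, $\oplus$ is the block diagonal sum, symmetries are permutation matrices, and all entries of $\mu$ and $\delta$ are $\id$.

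By (A11), (A12), (A17) and (A18), $a\mapsto[a]$ is a semiring morphism $\R\to E$. For $l\neq0$, (I1) and (I2) make $[l]$ invertible, and the inverse of a homomorphism is a homomorphism. Hence this morphism extends to $\K\to E$, by $[a/l]:=[a]\poi[l]^\star$. Applying it to each entry gives the required PROP morphism
\[ A\ \longmapsto\ \textstyle\sum_{i,j}\,p_j\poi[A_{ij}]\poi e_i . \]
Under $\sem\cdot$, the $p_j$ and $e_i$ become coordinate projections and inclusions, $[A_{ij}]$ becomes multiplication by $A_{ij}$, and $+$ becomes addition of linear maps. So this diagram denotes the graph of $A$.
\end{proof}

From now on, a matrix and its diagram have the same name. By Proposition~\ref{prop:matrices}, every identity between matrices holds in $\IH$.

\section{Interacting Hopf Algebras I: Five Derived Laws}\label{sec:laws}

Let $S$ be the shear $(x,y)\mapsto(x,y-x)$, that is,
\[ S=(\delta\oplus\id)\poi(\id\oplus[-1]\oplus\id)\poi(\id\oplus\mu). \]
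To split $y$ as a sum, one guesses $x$ and returns $S(x,y)$. To compare $x$ with $y$, one tests the second coordinate of $S(x,y)$. The axioms prove both descriptions.

\begin{lemma}\label{lem:shear}
In $\IH$ we have
\begin{align}
\mu^\star&=(u\oplus\id)\poi S,\tag{L1}\\
\delta^\star&=S\poi(\id\oplus z).\tag{L2}
\end{align}
Consequently, every arrow of $\IH$ is a sequential composite of matrices and arrows of the forms $u\oplus\id_n$ and $z\oplus\id_n$.
\end{lemma}

\begin{proof}
The two derivations are
\begin{gather*}
\mu^\star\by{(A3)}(\eta\oplus\id)\poi\mu\poi\mu^\star
\by{(I3)}((\eta\poi\mu^\star)\oplus\id)\poi(\id\oplus\mu)
\by{(I5)}(u\oplus\id)\poi S,\\
\delta^\star\by{(A6)}\delta^\star\poi\delta\poi(\id\oplus\eps)
\by{(I4)}(\delta\oplus\id)\poi(\id\oplus(\delta^\star\poi\eps))
\by{(I6)}S\poi(\id\oplus z).
\end{gather*}
Further, $[l]^\star$ is the matrix $(1/l)$ for $l\ne0$, and $[0]^\star=z\poi u$ by (A17$^\star$). So matrices, $u$ and $z$ generate $\IH$. Any arrow is therefore a composite of layers, each consisting of one of these placed between identity wires. A matrix placed between identity wires is a matrix. An occurrence of $u$ or $z$ can be moved to the first wire by symmetries, which are matrices too.
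\end{proof}

Of the other three laws, the first two remove closed diagrams. The third is \emph{absorption}: an unconstrained value remains unconstrained when an input is added to it.

\begin{lemma}\label{lem:laws}
In $\IH$ we have
\begin{align}
u\poi\eps&=\id_0,\tag{L3}\\
\eta\poi z&=\id_0,\tag{L4}\\
(u\oplus\id)\poi\mu&=\eps\poi u.\tag{L5}
\end{align}
\end{lemma}

\begin{proof}
The matrix identities $S\poi\mu=\eps\oplus\id$ and $\delta\poi S=\id\oplus\eta$ give
\[ \id\by{(I7)}\mu^\star\poi\mu\by{(L1)}(u\poi\eps)\oplus\id,
\qquad
\id\by{(I8)}\delta\poi\delta^\star\by{(L2)}\id\oplus(\eta\poi z). \]
Precompose both equations with $\eta$ and postcompose them with $\eps$. By (A10), the results are (L3) and (L4).

For (L5), put $\alpha=(u\oplus\id)\poi\mu$. By (I6), (A6$^\star$) and (A16),
\[ \alpha\poi z=(u\oplus[-1])\poi\delta^\star\poi\eps=[-1]\poi\eps=\eps . \]
Therefore
\begin{align*}
\alpha&\by{(A3$^\star$)}(u\oplus\id)\poi\mu\poi\mu^\star\poi(\id\oplus z)
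\by{(I3)}((u\poi\mu^\star)\oplus\id)\poi(\id\oplus(\mu\poi z))\\
&\by{(A7$^\star$)}u\oplus(\alpha\poi z)=u\oplus\eps=\eps\poi u.\qedhere
\end{align*}
\end{proof}

\section{Interacting Hopf Algebras II: States and Subspaces}\label{sec:states}

\begin{definition}
Let $u_r\colon0\to r$ be the monoidal product of $r$ copies of $u$. For a matrix $A\colon r\to n$, put
\[ \st A:=u_r\poi A\colon0\to n . \]
\end{definition}

By Proposition~\ref{prop:matrices}, $\st A$ denotes the subspace $\im A\subseteq\K^n$. We first show that this subspace determines $\st A$.

\begin{lemma}\label{lem:unique}
If $A\colon r\to n$ and $B\colon q\to n$ are matrices with $\im A=\im B$, then $\st A=\st B$ in $\IH$.
\end{lemma}

\begin{proof}
The columns of $B$ lie in $\im A$, so $B=X\poi A$ for some matrix $X\colon q\to r$. Using (L5) on each wire, and then $X\poi\eps_r=\eps_q$, we find
\[ u_r+\st X=\st X\poi(u_r\oplus\id_r)\poi\mu_r
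\by{(L5)}u_q\poi X\poi\eps_r\poi u_r
=u_q\poi\eps_q\poi u_r\by{(L3)}u_r . \]
Postcomposing with the homomorphism $A$ gives $\st A+\st B=\st A$. Exchanging $A$ and $B$ gives $\st B+\st A=\st B$, and $+$ is commutative.
\end{proof}

We may thus choose any convenient spanning set for a subspace. This freedom lets us remove a zero test.

\begin{lemma}\label{lem:test}
For every matrix $A\colon r\to1+n$ there is a matrix $B$ with $\st A\poi(z\oplus\id_n)=\st B$.
\end{lemma}

\begin{proof}
Choose $B$ with $\im B=\{w\in\K^n\mid(0,w)\in\im A\}$.

Suppose that the first coordinate vanishes on $\im A$. Then $\im A=\im(\eta\oplus B)$, so $\st A=\eta\oplus\st B$ by Lemma~\ref{lem:unique}. The claim follows from (L4).

Otherwise $\im A$ contains a vector $(1,-v)$, and it is spanned by this vector together with $\{0\}\times\im B$. Let $C\colon1+n\to n$ be the matrix $(x,w)\mapsto xv+w$. Then $\im A$ is the image of the matrix
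\[ \bigl((\delta\poi(\id\oplus[-1]))\oplus B\bigr)\poi(\id\oplus C)\colon\quad(x,y)\mapsto(x,\,-xv+By). \]
By Lemma~\ref{lem:unique} and (I5),
\[ \st A=\bigl((\eta\poi\mu^\star)\oplus\st B\bigr)\poi(\id\oplus C). \]
Now $\mu^\star\poi(z\oplus\id)=\id$ by (A3$^\star$), and $(\eta\oplus\id_n)\poi C=\id_n$ as matrices. Hence
\[ \st A\poi(z\oplus\id_n)=(\eta\oplus\st B)\poi C=\st B.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We first treat states. Those of the form $\st A$ include $\id_0$. They are closed under postcomposition with the three kinds of arrow in Lemma~\ref{lem:shear}, because
\[ \st A\poi M=\st{MA},\qquad\st A\poi(u\oplus\id_n)=\st{\id\oplus A}, \]
and Lemma~\ref{lem:test} covers $z\oplus\id_n$. So every state is of the form $\st A$. By Lemma~\ref{lem:unique}, $\sem\cdot$ is injective on states. It is surjective on states because every subspace of $\K^n$ is the image of a matrix.

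The general case follows by bending wires. Put $\beta=u\poi\delta$ and $\gamma=\delta^\star\poi\eps$. By (I4), (A6$^\star$) and (A6),
\[ (\beta\oplus\id)\poi(\id\oplus\gamma)=(u\oplus\id)\poi\delta^\star\poi\delta\poi(\id\oplus\eps)=\id , \]
and the other half of (I4) likewise gives $(\id\oplus\beta)\poi(\gamma\oplus\id)=\id$. Therefore
\[ c\mapsto(\beta\oplus\id_n)\poi(\id\oplus c)
\qquad\text{and}\qquad
d\mapsto(\id\oplus d)\poi(\gamma\oplus\id_m) \]
are inverse bijections between arrows $c\colon1+n\to m$ and arrows $d\colon n\to1+m$. The same formulas with $\sem\beta$ and $\sem\gamma$ give bijections in $\SV$, and $\sem\cdot$ commutes with them. By induction on $n$, the morphism $\sem\cdot$ is bijective on arrows $n\to m$ for all $n$ and $m$.
\end{proof}

The span and cospan factorisations, which \cite[\S3.4]{Zanasi} obtains from the two distributive laws, follow from the theorem.

\begin{corollary}[Factorisation]
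Every arrow $c$ of $\IH$ can be written as $A^\star\poi B$ and as $C\poi D^\star$, where $A,B,C,D$ are diagrams in the unstarred generators and $A^\star,D^\star$ are mirror images.
\end{corollary}

\begin{proof}
The subspace $\sem c$ is both an image and a kernel. So it equals $\{(At,Bt)\mid t\in\K^r\}$ and $\{(x,y)\mid Cx=Dy\}$ for suitable matrices. Multiplying all four by a common denominator, we may take their entries in $\R$, so that their diagrams contain no starred generator. A mirror image denotes the converse relation. Thus $A^\star\poi B$ and $C\poi D^\star$ both denote $\sem c$, and Theorem~\ref{th:main} applies.
\end{proof}

\section{Conclusions}

Completeness of $\IH$ comes down to absorption, which compares spanning sets, and a counit law, which cancels a zero test against a pivot. The proof of Theorem~\ref{th:main} does its linear algebra in $\K^n$, where it only chooses spanning sets. This is why the ideals of $\R$ play no part. Among the mirrored axioms it uses just (A2$^\star$), (A3$^\star$), (A5$^\star$), (A6$^\star$), (A7$^\star$) and (A17$^\star$), so it also shows that the other twelve are redundant.

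The modular construction of \cite{BSZ,Zanasi} additionally presents the PROPs of spans and of cospans of $\R$-matrices. Those are separate results, which our proof neither needs nor recovers.

\end{document}
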